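# The exact decomposability threshold for simplicial polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hähnle, Klee and Pilaud found simplicial $d$-polytopes that are not weakly $k$-decomposable for $k$ up to about $\sqrt{2d}$. We determine the exact threshold. Every simplicial $d$-polytope with $d\ge3$ is $(d-3)$-decomposable, and for every $d\ge4$ some simplicial $d$-polytope with $O(d^7)$ vertices is not even weakly $(d-4)$-decomposable. With only $d+o(d)$ vertices, weak $k$-decomposability can still fail for $k=d-o(d)$. We also prove a linear lower bound for the original examples of Hähnle, Klee and Pilaud.

## 1. Introduction

We identify a simplicial polytope with its boundary complex. For a face $\tau$ of a simplicial complex $\Delta$, put $\operatorname{del}_\Delta\tau=\{\sigma\in\Delta:\tau\not\subseteq\sigma\}$. We write $\sigma+v$ and $\sigma-v$ for adding and removing one element.

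A *weak decomposition* of a pure $(d-1)$-dimensional complex $\Delta$ is a sequence
$$\Delta=\Delta_0\supset\Delta_1\supset\dots\supset\Delta_s,\qquad \Delta_i=\operatorname{del}_{\Delta_{i-1}}\tau_i,\quad \tau_i\in\Delta_{i-1},$$
of pure $(d-1)$-dimensional complexes in which $\Delta_s$ is a simplex. The *shedding faces* $\tau_i$ are necessarily nonempty. Following Provan and Billera [PB], $\Delta$ is *weakly $k$-decomposable* if it has a weak decomposition with $\dim\tau_i\le k$ for all $i$. It is *$k$-decomposable* if, in addition, the decomposition can be chosen so that each link $\operatorname{lk}_{\Delta_{i-1}}\tau_i$ is (recursively) $k$-decomposable.

### Previous results

Polytopes are shellable [BM], so every simplicial $d$-polytope is $(d-1)$-decomposable [PB]. Simplicial $3$-polytopes are $0$-decomposable [PB]. Klee and Kleinschmidt [KK] observed that a $4$-polytope of Lockeberg is not $0$-decomposable. De Loera and Klee [DK] gave the first polytopes that are not weakly $0$-decomposable.

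To our knowledge, the best lower bound so far is due to Hähnle, Klee and Pilaud [HKP]; see also the survey [Sa]. They consider an $(a+b)$-dimensional polytope $\Delta(a,b)$ with $2(a+b+1)$ vertices, polar to a transportation polytope. They prove that it is not weakly $k$-decomposable if
$$\Big(\frac{k+3}{2}\Big)^2\le\min(a,b).$$
In dimension $d$ this covers $k\le 2\sqrt{\lfloor d/2\rfloor}-3$.

A weakly $k$-decomposable complex on $n$ vertices has facet-ridge diameter at most $2n^{k+1}$ [PB]. So the recently reported disproof of the polynomial Hirsch conjecture by OpenAI (see [CW, §1]) also gives obstructions. By the Kalai–Kleitman bound [KaK], however, this inequality can only exclude $k=O(\log d)$.

### New results

**Theorem 1.**

(a) *For $d\ge3$, every simplicial $d$-polytope is $(d-3)$-decomposable.*

(b) *For every $d\ge4$, there is a simplicial $d$-polytope with at most $d+32d^7$ vertices that is not weakly $(d-4)$-decomposable.*

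Thus for every $d\ge3$, the least $k$ such that all simplicial $d$-polytopes are weakly $k$-decomposable is exactly $d-3$. The same holds for $k$-decomposability.

Part (b) is the case $q=d$ of the following trade-off.

**Theorem 2.** *For all integers $4\le q\le d$, there is a simplicial $d$-polytope with at most $d+32q^7$ vertices that is not weakly $k$-decomposable for any $k\le d-4\lceil d/q\rceil$.*

Taking $q\approx d^{1/8}$ gives $d+O(d^{7/8})$ vertices and $k=d-O(d^{7/8})$. For fixed $\varepsilon>0$ and large $d$, already $d+O(\varepsilon^{-7})$ vertices suffice for all $k\le(1-\varepsilon)d$.

Finally, we improve the bound of [HKP] for their own polytopes.

**Theorem 3.** *If $k\ge0$ and $2k+2\le\min(a,b)$, then $\Delta(a,b)$ is not weakly $k$-decomposable.*

Sections 2, 3 and 4 prove Theorems 2, 1(a) and 3, respectively. As in [DK] and [HKP], the lower bounds rest on the purity of the complexes $\Delta_i$. The upper bound is a recursive rearrangement of the line shellings of [BM].

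## 2. The lower bound

We first show that certain two-dimensional links restrict the order in which their vertices disappear. We then place many such links, with incompatible restrictions, on one vertex set $A$. A small shedding face removes a vertex of $A$ from several of these links at once, and this cannot happen for every vertex of $A$.

### 2.1. Deletion times

Fix a weak decomposition of a simplicial $d$-polytope $\Delta$. For a face $\sigma$, put
$$t(\sigma)=\min\{i:\tau_i\subseteq\sigma\},$$
with $t(\sigma)=\infty$ if there is no such $i$. Then $\sigma\in\Delta_i$ if and only if $t(\sigma)>i$. Also, $\sigma\subseteq\sigma'$ implies $t(\sigma)\ge t(\sigma')$. Since each $\Delta_i$ is pure of dimension $d-1$,
$$\text{every face }\sigma\text{ lies in a facet }F\text{ of }\Delta\text{ with }t(F)=t(\sigma).\tag{1}$$

A real function on a finite linearly ordered set is *V-shaped* if it is strictly decreasing on an initial segment and strictly increasing on the rest. Either part may be empty. Restrictions of V-shaped functions are V-shaped.

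Let $(A,<)$ be a linearly ordered set of at least two vertices, and let $L$ be a set of $d-3$ vertices disjoint from $A$. We say that $L$ *carries* $(A,<)$ if there are two distinct vertices $c^+,c^-\notin L\cup A$ such that
$$L\cup\{a,a',c^+\}\quad\text{and}\quad L\cup\{a,a',c^-\}$$
are facets whenever $a,a'$ are consecutive in $A$.

**Lemma 4.** *If $L$ carries $(A,<)$ and $t(L+a)<t(L)$ for all $a\in A$, then $a\mapsto t(L+a)$ is V-shaped.*

*Proof.* The shedding face with index $t(L+a)$ lies in $L+a$ but not in $L$. So $a$ is its only element in $A$, and the function is injective.

Let $a'<a<a''$ be consecutive. The face $L+a$ has $d-2$ vertices, so its link in $\Delta$ is a cycle. This link contains the $4$-cycle $a',c^+,a'',c^-$, and therefore equals it. Hence every facet containing $L+a$ contains $a'$ or $a''$. By (1),
$$t(L+a)\le\max\{t(L+a'),\,t(L+a'')\}.$$
An injective sequence with no interior local maximum is V-shaped. ∎

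### 2.2. Incompatible orders

Fix $q\ge4$, and put
$$r=q-2,\qquad N=4r^3,\qquad A=\{1,\dots,N\}^2\subset\mathbb R^2.$$
For $j=1,\dots,r$, define the linear forms
$$\lambda_j(x,y)=x+jy,\qquad \ell_j(x,y)=\lambda_j(x,y)+y/N.$$
The form $\ell_j$ is positive and injective on $A$: it orders $A$ by the integer $\lambda_j$ and breaks ties by $y$. Call this order $<_j$.

**Lemma 5.** *Let $j\ne j'$ and $B\subseteq A$. If some function on $B$ is V-shaped for both $<_j$ and $<_{j'}$, then $|B|<|A|/\binom r2$.*

*Proof.* Split $B$ into four sets, on each of which the function is strictly monotone for both orders. On each of these sets, the two orders either agree or are opposite.

The map $(\lambda_j,\lambda_{j'})$ is injective. So $\lambda_j+\lambda_{j'}$ in the first case, and $\lambda_j-\lambda_{j'}$ in the second, is strictly increasing along $<_j$ on that set. Its values are integers in an interval of length at most $2(r+1)(N-1)$. Each of the four sets therefore has fewer than $2(r+1)N$ elements, and
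$$|B|<8(r+1)N\le\frac{8r^2N}{r-1}=\frac{N^2}{\binom r2}.\qquad∎$$

### 2.3. A polytope carrying all the orders

**Lemma 6.** *There is a simplicial $q$-polytope $Q$ with vertex set*
$$\{w_1,\dots,w_r,v_1,v_2\}\ \sqcup\ A\ \sqcup\ \{c_j^+,c_j^-:1\le j\le r\}$$
*such that $F_0=\{w_1,\dots,w_r,v_1,v_2\}$ is a facet, and $\{w_1,\dots,w_r\}-w_j$ carries $(A,<_j)$ by means of $c_j^\pm$ for each $j$.*

*Proof.* We start in the plane. Let $M$ be large, and let $c_j^\pm$ be the point with $\ell_j=0$ and $y=\pm M$.

Fix $j$ and two points $a,a'\in A$ that are consecutive for $<_j$. Put $\gamma=\ell_j(a)\ell_j(a')>0$, and define the affine function
$$\phi=(\ell_j(a)+\ell_j(a'))\,\ell_j-\gamma.$$
Then $\ell_j^2-\phi=(\ell_j-\ell_j(a))(\ell_j-\ell_j(a'))$. This function vanishes at $a$ and $a'$, is positive on the rest of $A$, and equals $\gamma$ at $c_j^\pm$.

Choose $\alpha,\beta$ so that $\psi=y-\alpha\ell_j-\beta$ vanishes at $a$ and $a'$. These numbers do not depend on $M$. Put
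$$\phi^\pm=\phi+\frac{\gamma\,\psi}{\pm M-\beta}.$$
The function $\ell_j^2-\phi^\pm$ vanishes at $a,a',c_j^\pm$. As $M\to\infty$, it tends to $\ell_j^2-\phi$ on $A$, and its value at $c_j^\mp$ tends to $2\gamma$.

Fix $M$ so large that the following hold for all $j$, all consecutive $a,a'$ and both signs:

- the points $a,a',c_j^\pm$ are not collinear;
- $\ell_j^2-\phi^\pm$ is positive at $c_j^\mp$ and on $A\setminus\{a,a'\}$.

Choose two points $v_1,v_2$ on the line $y=-M-1$. Let $U$ consist of $A$, all the $c_j^\pm$, and $v_1,v_2$. Let $K>0$ exceed every value on $U$ of each of the finitely many functions $\phi^\pm$. For $u\in U$, define
$$h_j(u)=\begin{cases}\ell_j(u)^2&\text{if }u\in A\cup\{c_j^+,c_j^-\},\\ K&\text{otherwise.}\end{cases}$$

In $\mathbb R^3\times\mathbb R^r=\mathbb R^{q+1}$, consider the vectors
$$\hat u=(u,1,h_1(u),\dots,h_r(u))\quad(u\in U),\qquad \hat w_j=(0,0,0,e_j)\quad(1\le j\le r).$$
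They span $\mathbb R^{q+1}$, and the sum of the last $r+1$ coordinates is positive on each. After positive rescaling they lie in an affine hyperplane, and their convex hull is a $q$-polytope.

Regard an affine function on the plane as a linear form in the first three coordinates. Let $z_1,\dots,z_r$ be the remaining coordinates.

- The form $z_j-\phi^\pm$ is nonnegative on all our vectors. It vanishes exactly on $\hat a,\hat a',\hat c_j^\pm$ and on the $\hat w_i$ with $i\ne j$.
- The form corresponding to $y+M+1$ is nonnegative on all our vectors. It vanishes exactly on $\hat v_1,\hat v_2,\hat w_1,\dots,\hat w_r$.

In each case the zero set consists of $q$ linearly independent vectors, so it is the vertex set of a simplex facet. Every point occurs in one of these facets. A sufficiently small generic perturbation preserves these facets and makes the polytope simplicial. ∎

### 2.4. The construction

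We use two standard operations on simplicial polytopes.

*Connected sum* [RG, §3.2]. Take two simplicial $q$-polytopes, a facet of each, and a bijection between the vertices of these facets. Identify the vertices by the bijection and discard the two facets. The result is the boundary complex of a simplicial $q$-polytope.

*One-point suspension* at a vertex $v$ (see [JL]). Replace $v$ by $v'=(v,1)$ and $v''=(v,-1)$, and every other vertex $u$ by $(u,0)$. This gives a simplicial polytope of one higher dimension. A facet $F\ni v$ gives the facet $F-v+v'+v''$. A facet $F\not\ni v$ gives the facets $F+v'$ and $F+v''$. There are no other facets.

Start with the $q$-dimensional bipyramid with apexes $p^+,p^-$ over a simplex with vertex set $S$, where $|S|=q$. Its facets are $S-o+p^\pm$ for $o\in S$. For each $o\in S$, fix some $\bar o\in S-o$.

To each of the $2q$ facets $S-o+p^\pm$, attach a separate copy of $Q$ by a connected sum along $F_0$. Identify $v_1$ with $p^\pm$, $v_2$ with $\bar o$, and $\{w_1,\dots,w_r\}$ with $S\setminus\{o,\bar o\}$. Call the resulting $q$-polytope $\Sigma$.

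Its vertex set is $S\sqcup V^+\sqcup V^-$, where $V^\pm$ consists of $p^\pm$ and the new vertices of the copies attached at $p^\pm$. No facet meets both $V^+$ and $V^-$, and
$$|V^+|+|V^-|=2+2q(16r^6+2r)\le32q^7.$$

Now let $d\ge q$ and $b=\lceil d/q\rceil$. Choose a $d$-element set $\tilde S$ and a surjection $\pi:\tilde S\to S$ whose fibres have size at most $b$. By $d-q$ one-point suspensions, replace each $o\in S$ by $\pi^{-1}(o)$. We obtain a simplicial $d$-polytope $\Delta$ on $\tilde S\sqcup V^+\sqcup V^-$, with at most $d+32q^7$ vertices. Its facets are the sets
$$(\tilde S\setminus X)\cup Y,\qquad X\subseteq\tilde S,\quad Y\subseteq V^+\cup V^-,\tag{2}$$
for which $\pi$ is injective on $X$ and $(S\setminus\pi(X))\cup Y$ is a facet of $\Sigma$.

For Theorem 1(b) we have $q=d$, $b=1$ and $\Delta=\Sigma$.

### 2.5. Proof of Theorem 2

Suppose that $\Delta$ has a weak decomposition in which every shedding face has at most $d-4b+1$ vertices.

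**Step 1: a ridge in $\tilde S$ outlives one side.** The final simplex misses $V^+$ or $V^-$. Say it misses $V^-$. Choose $v\in V^-$ with $i=t(\{v\})$ maximal. Then $i<\infty$ and $\tau_i=\{v\}$.

By (1), there is a facet $F\ni v$ with $t(F)=i$. Since $\tau_i\not\subseteq F-v$, we have $t(F-v)>i$. By maximality of $i$, the ridge $F-v$ misses $V^-$. It also misses $V^+$, because $v\in F$. Hence $F-v=\tilde S-u$ for some $u\in\tilde S$, and
$$t(\{a\})<t(\tilde S-u)\qquad\text{for all }a\in V^-.\tag{3}$$

**Step 2: V-shaped functions.** Put $o=\pi(u)$ and choose $u'\in\pi^{-1}(\bar o)$. Consider the copy of $Q$ attached to $S-o+p^-$, with its vertices $A\subseteq V^-$ and $w_1,\dots,w_r\in S$. Put
$$W_j=\pi^{-1}(w_j),\qquad W=W_1\cup\dots\cup W_r.$$
Then $|W|\ge d-2b$.

For $w\in W_j$, let $L_w=\tilde S\setminus\{u,u',w\}$. By Lemma 6 and (2), $L_w$ carries $(A,<_j)$ in $\Delta$. By (3), for every $a\in A$,
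$$t(L_w+a)\le t(\{a\})<t(\tilde S-u)\le t(L_w).\tag{4}$$
So by Lemma 4, the function $a\mapsto t(L_w+a)$ is V-shaped for $<_j$.

**Step 3: small shedding faces force coincidences.** For $a\in A$, put
$$\theta(a)=\min_{w\in W}t(L_w+a),\qquad I(a)=W\setminus\tau_{\theta(a)}.$$
By (4), $\theta(a)$ is finite and
$$a\in\tau_{\theta(a)}\subseteq(\tilde S\setminus\{u,u'\})+a.$$
Thus $\tau_{\theta(a)}$ has at most $d-4b$ vertices in $W$, and so $|I(a)|\ge2b$. If $w\in I(a)$, then $\tau_{\theta(a)}\subseteq L_w+a$. By minimality of $\theta(a)$,
$$t(L_w+a)=\theta(a)\qquad\text{for all }w\in I(a).\tag{5}$$

**Step 4: counting.** Call a pair $\{w,w'\}\subseteq W$ *mixed* if its elements lie in different classes $W_j$. There are at most $\binom r2b^2$ mixed pairs. Each element of $I(a)$ forms a mixed pair with at least $b$ other elements of $I(a)$. So $I(a)$ contains at least $b^2$ mixed pairs.

Hence there is a mixed pair, say $w\in W_j$ and $w'\in W_{j'}$, such that
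$$B=\{a\in A: w,w'\in I(a)\}$$
has at least $|A|/\binom r2$ elements. By (5) and Step 2, the restriction of $\theta$ to $B$ is V-shaped for both $<_j$ and $<_{j'}$. This contradicts Lemma 5, and proves Theorems 2 and 1(b). ∎

## 3. The upper bound

Let $\Delta$ be a simplicial $d$-polytope with $d\ge3$. Let $P$ be its simple polar, with vertex set $V$ and graph $\Gamma$. Vertices of $P$ correspond to facets of $\Delta$. We identify each face $G$ of $P$ with its vertex set, so that its graph is the induced subgraph $\Gamma[G]$. A set $X\subseteq V$ is *connected* if $\Gamma[X]$ is.

We use two standard facts.

- Any $j$ edges at a vertex $x$ of $P$ span a $j$-face. This face lies in the cone with apex $x$ generated by those edges.
- The graph of a $j$-polytope is $j$-connected (Balinski [Ba]).

### 3.1. Moves

Let $D\subseteq V$, and let $G$ be a face of $P$ with $\dim G\ge2$. We call $D\to D\cup G$ a *move* if both of the following hold.

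**(M1)** Either $G\setminus D$ is a single vertex, or $\dim G=2$ and $G\setminus D$ is nonempty and connected.

**(M2)** No edge of $\Gamma$ joins $G\setminus D$ to $D\setminus G$.

Write $D\rightsquigarrow D'$ if a possibly empty sequence of moves leads from $D$ to $D'$.

**Lemma 7.** *If $\emptyset\rightsquigarrow V-z$ for some $z\in V$, then $\Delta$ is $(d-3)$-decomposable.*

*Proof.* Let $\Delta_D$ be the pure complex generated by the facets of $\Delta$ that are not in $D$. Then $\Delta_\emptyset=\Delta$, and $\Delta_{V-z}$ is a simplex.

Consider a move $D\to D\cup G$ of the sequence. Let $\tau$ be the face of $\Delta$ polar to $G$, so that $G$ is the set of facets containing $\tau$. Then $\tau\in\Delta_D$ and $\dim\tau=d-1-\dim G\le d-3$. We claim that
$$\operatorname{del}_{\Delta_D}\tau=\Delta_{D\cup G}.$$

The inclusion $\supseteq$ is clear. Conversely, let $\sigma\not\supseteq\tau$ lie in a facet $F\notin D$. If $F\notin G$, we are done. Otherwise choose $v\in\tau\setminus\sigma$, and let $F'$ be the other facet of $\Delta$ containing $F-v$. Then $\sigma\subseteq F'$ and $F'\notin G$. By (M2), also $F'\notin D$. This proves the claim.

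By (M1), the link of $\tau$ in $\Delta_D$ is a simplex, a path or a cycle. All of these are $0$-decomposable. ∎

### 3.2. Blocks of caps

A *cap* is a set $\{x\in V:h(x)<0\}$, where $h$ is an affine function. A *bridge* of a graph is an edge lying on no cycle. The *blocks* of a set $X\subseteq V$ are the vertex sets of the components that remain when all bridges of $\Gamma[X]$ are deleted. They partition $X$ and have two elementary properties.

**(B1)** If $Y\subseteq X$, then each block of $Y$ lies in a block of $X$.

**(B2)** If $E$ is a connected union of blocks of $X$, then every path in $\Gamma[X]$ with both ends in $E$ stays in $E$. Otherwise an edge leaving $E$, which is a bridge, would lie on a cycle.

**Proposition 8.** *If $C$ is a block of a cap $X$, and $G$ is a $2$-face of $P$ that meets $C$, then $C\cap G\rightsquigarrow C$.*

*Proof.* We use induction on $|C|$, for all caps at once. The case $|C|=1$ is trivial.

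**The sweep.** Write $X=\{x\in V:h(x)<0\}$. Take an affine function that is nonnegative on $P$ and vanishes there exactly on the face $G$. Add a small positive constant, and perturb generically. This gives an affine function $g$, positive on $P$, such that $\rho=g/(-h)$ is injective on $X$ and is smaller on $X\cap G$ than on $X\setminus G$.

List $X\setminus G$ as $x_1,\dots,x_n$ in increasing order of $\rho$, and put
$$X_i=(X\cap G)\cup\{x_1,\dots,x_i\}\qquad(0\le i\le n).$$
For $i\ge1$, the affine function $g+\rho(x_i)h$ vanishes at $x_i$, is negative on $X_{i-1}$, and is positive at all other vertices of $P$. In particular, $X_{i-1}$ is a cap.

Let $E_i$ be the union of the blocks of $X_i$ that meet $C\cap G$. By (B1),
$$C\cap G=E_0\subseteq E_1\subseteq\dots\subseteq E_n=C.$$
The set $X\cap G$ is cut from a polygon by a halfspace, so it is connected. By (B2), $C\cap G$ is connected. Hence every $E_i$ is connected.

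It suffices to show that $E_{i-1}\rightsquigarrow E_i$. Fix $i$, and write
$$x=x_i,\qquad Y=X_{i-1},\qquad E=E_{i-1},\qquad E'=E_i.$$

**How the blocks change.** Let $H$ be the face spanned by the edges from $x$ to $Y$, and put $Z=H-x$. The function $g+\rho(x)h$ strictly decreases along each of these edges, so $Z\subseteq Y$.

If $\dim H\le1$, then $x$ lies on no cycle of $\Gamma[Y+x]$, and $E'=E$. So assume $\dim H\ge2$. Then $Z$ is connected, and every edge of $H$ lies on a cycle in $H$.

A bridge of $\Gamma[Y]$ that is not an edge of $H$ remains a bridge of $\Gamma[Y+x]$. Indeed, in any cycle containing it, the passage through $x$ could be replaced by a path in $Z$. This would give a closed walk in $Y$ that uses the bridge exactly once.

Therefore the blocks of $Y+x$ arise from those of $Y$ by merging $x$ with all blocks that meet $Z$. If $Z\cap E=\emptyset$, then again $E'=E$. Otherwise
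$$E'=E\sqcup\{x\}\sqcup C_1\sqcup\dots\sqcup C_m,\tag{6}$$
where $C_1,\dots,C_m$ are the blocks of $Y$ that meet $Z$ and are not contained in $E$. We claim that
$$\text{every edge joining two different parts of (6) is an edge of }H.\tag{7}$$
For edges at $x$, this is the definition of $H$. Any other such edge is a bridge of $\Gamma[Y]$. The two parts that it joins are connected, and both meet the connected set $Z$. If it were not an edge of $H$, its ends would be joined in $Y$ by a walk avoiding it, which is impossible.

**The first move.** We check that $E\to E\cup H$ is a move. Condition (M2) follows from (7). For (M1) there are two cases.

- If $\dim H\ge3$, then $\Gamma[Z]$ is $2$-connected by Balinski's theorem. So $Z$ lies in one block of $Y$. Hence $Z\subseteq E$, $H\setminus E=\{x\}$ and $m=0$.
- If $\dim H=2$, then $Z$ is a path, and $Z\cap E$ is a subpath by (B2). Its complement $H\setminus E$ in the cycle $H$ is nonempty and connected.

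**The remaining moves.** Suppose $m>0$, so that $H$ is a $2$-face. Each $C_j$ is a block of the cap $Y$ and meets $H$. Also $|C_j|<|C|$, because $C_j\subsetneq E'\subseteq C$. By induction, $C_j\cap H\rightsquigarrow C_j$.

Each move in this sequence uses a face contained in $C_j$, and adds only vertices of $C_j\setminus H$. By (7), these vertices have no neighbours in $E'\setminus C_j$. So the moves remain valid when any fixed subset of $E'\setminus C_j$ is added to all sets of the sequence. Performing them for $j=1,\dots,m$ in turn gives $E\cup H\rightsquigarrow E'$. ∎

### 3.3. Proof of Theorem 1(a)

Choose any $z\in V$. The set $V-z$ is a cap. Since $d\ge3$, Balinski's theorem shows that it is a single block. Some facet of $P$ misses $z$, and hence so does some $2$-face $G$.

Now $\emptyset\to G$ is a move, and $G\rightsquigarrow V-z$ by Proposition 8. Lemma 7 completes the proof. ∎

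*Remark.* The polytope $\Sigma$ of Section 2.4 is therefore $(q-3)$-decomposable. For $q\ge5$ and large $d$, its iterated one-point suspension $\Delta$ is not even weakly $(q-3)$-decomposable. So one-point suspension does not preserve $k$-decomposability for general $k$.

## 4. The polytopes of Hähnle, Klee and Pilaud

We use the description of $\Delta(a,b)$ proved in [HKP, §3]. Its faces are the pairs $(A,B)$ of disjoint subsets of $\{1,\dots,a+b+1\}$ with $|A|\le a$ and $|B|\le b$, ordered by componentwise inclusion. The face $(A,B)$ has $|A|+|B|$ vertices.

*Proof of Theorem 3.* Suppose that $\tau_1,\dots,\tau_s$ are the shedding faces of a weak decomposition, each with at most $k+1$ vertices. Call a face *$i$-dead* if it contains $\tau_j$ for some $j\le i$. We prove the following two statements together, by induction on $i$.

1. If $(A,B)$ and $(A',B)$ are $i$-dead, then so is $(A\cap A',B)$.
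2. If $(A,B)$ and $(A,B')$ are $i$-dead, then so is $(A,B\cap B')$.

Both are vacuous for $i=0$. Assume both for $i-1$. By symmetry, it suffices to prove the first for $i$.

Choose shedding faces $\tau_j=(A_1,B_1)\subseteq(A,B)$ and $\tau_l=(A_2,B_2)\subseteq(A',B)$, where without loss of generality $j\le l\le i$. By induction we may assume $l=i$. Put
$$A_0=A_1\cap A_2,\qquad B_0=B_1\cup B_2.$$
It suffices to show that $(A_0,B_0)$ is $i$-dead. This is clear if $A_2\subseteq A_1$, so assume $A_2\not\subseteq A_1$.

Let $T$ be any $(a+1)$-set that contains $A_1\cup A_2$ and is disjoint from $B_0$. Its complement $T^c$ has $b$ elements. The facets containing $(A_0,T^c)$ are the pairs $(T-e,T^c)$ with $e\in T\setminus A_0$. Each of them contains $\tau_j$ or $\tau_i$. Since $\Delta_i$ is pure, $(A_0,T^c)$ is $i$-dead. It does not contain $\tau_i$, so it is $(i-1)$-dead.

The sets $A_1\cup A_2$ and $B_0$ are disjoint, and each has at most $2k+2\le\min(a,b)$ elements. Therefore such sets $T$ exist, and every element outside $B_0$ lies in one of them. So the intersection of all the sets $T^c$ is $B_0$. Repeated use of the second statement for $i-1$ shows that $(A_0,B_0)$ is $(i-1)$-dead. This completes the induction.

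Let $(A^*,B^*)$ be the final simplex, and choose distinct $e,e'\notin A^*$. The vertices $(\{e\},\emptyset)$ and $(\{e'\},\emptyset)$ are $s$-dead. By the first statement, the empty face is $s$-dead. This is impossible, because shedding faces are nonempty. ∎
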